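\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\Real}{\operatorname{Real}}

\title{Nearly Quadratic Lower Bounds for Selector Advice\\ without Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every P-selective language can be decided in polynomial time with $O(n^2)$
advice bits. It is a long-standing question whether $O(n)$ bits are enough,
and the known superlinear lower bounds concern oracles and query models.
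We give a negative answer in the unrelativized setting, under two
worst-case hypotheses about NP. The first is that NP requires circuits of
size $2^{(1-\delta)\ell}$ on $\ell$-bit inputs for every $\delta>0$. The
second is that refuting 3-CNF formulas with $m$ clauses requires
nondeterministic circuits of size $2^{m^\gamma}$. Together they imply that
one fixed P-selective language lies outside $\mathrm{BPP}/n^\theta$ for
every $\theta<1+\gamma$. Any $\gamma>0$ rules out linear advice. If the
second hypothesis holds for every $\gamma<1$, the exponent two in Ko's
upper bound is optimal.

The proof turns a decoder with short advice into a compressor for the
truth tables of NP languages. An unsatisfiable formula inside each input
makes the language selective. The compressor runs the decoder on a
satisfiable formula instead.
\end{abstract}

\section{Introduction}
A language is P-selective if a polynomial-time algorithm, shown two strings,
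returns one of them and never prefers a nonmember to a member~\cite{Sel79}.
Such a language can be undecidable, yet a little information about each
input length makes it easy. Ko showed that $n^2+O(n)$ advice bits
suffice~\cite{Ko83}. His advice lists at most $n+1$ members, and an input
is accepted if it equals one of them or the selector prefers it to one of
them. A nondeterministic interpreter needs only $n+1$ bits, and this is
exact~\cite{HT96}. Is the extra factor of $n$ the price of determinism, or
could a better decoder remove it?

\paragraph{Prior work.}
Linear advice suffices if $\mathrm P=\mathrm{NP}$, so an unconditional
superlinear lower bound would separate P from NP. It also suffices for
languages with an associative selector~\cite{HHN04}, and for all P-selective
languages if promise Unique-Circuit-SAT is easy~\cite{BD26a}. Thakur gave
an oracle barrier to proving a linear bound~\cite{Tha03}. Ben Daniel proved
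a lower bound of $n^2/4-O(n\log n)$ for decoders that query the selector as
a black box~\cite{BD26a}. He then matched its leading term, in polynomial
time under a derandomization hypothesis, and extended the lower bound to
algebraic queries~\cite{BD26b}.

These lower bounds hide a random object of exponential size in an oracle.
An actual selector is a finite program, and the decoder can read it.
For actual selectors the best lower bound has remained $n+1$ bits, and
\cite{BD26b} lists the gap between linear and quadratic as its first open
problem. We know of no earlier superlinear bound under any complexity
hypothesis.

\paragraph{The hypotheses.}
We use two statements about worst-case circuit complexity. The second has a
parameter $0<\gamma<1$.
\begin{description}
\item[$(\mathrm A)$] For every $\delta>0$, some language in NP requires
circuits of size greater than $2^{(1-\delta)\ell}$ on all sufficiently large
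input lengths $\ell$.
\item[$(\mathrm B_\gamma)$] For all sufficiently large $m$, no
nondeterministic circuit of size $2^{m^\gamma}$ accepts exactly the
unsatisfiable 3-CNF formulas with $m$ clauses on $m$ variables.
\end{description}
Advice is ordinary: it depends only on the input length. A randomized
decoder must have error at most $1/3$ on each input when given the correct
advice, and may behave arbitrarily on other advice.

\begin{theorem}[Advice without oracles]\label{main}
There is a decidable P-selective language $L$ with the following property.
If $\mathrm A$ and $\mathrm B_\gamma$ hold, then
$L\notin\mathrm{BPP}/n^\theta$ for every $\theta<1+\gamma$.
\end{theorem}

The theorem, Ko's bound and the result of~\cite{HHN04} give the following.

\begin{corollary}[Linear and quadratic advice]\label{cor}
Assume $\mathrm A$.
\begin{enumerate}
\item If $\mathrm B_\gamma$ holds for some $\gamma>0$, then some P-selective
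language is not in $\mathrm P/O(n)$. In particular, it has no associative
polynomial-time selector.
\item If $\mathrm B_\gamma$ holds for every $\gamma<1$, then the least
$\theta$ such that every P-selective language is in
$\mathrm P/O(n^\theta)$ is exactly two. The same is true with BPP in place
of P.
\end{enumerate}
\end{corollary}

Hypothesis $\mathrm B_\gamma$ is a quantitative form of
$\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. The recent refutation of the
exponential time hypothesis gives time $2^{O(m/\sqrt{\log m})}$ for these
formulas (see~\cite{SS26}), which is compatible with every $\gamma<1$.
Hypothesis $\mathrm A$ says that some NP problems cannot be solved much more
cheaply than by table lookup. Witnesses may have any polynomial length, so
a natural candidate is the set of $y$ for which a hash function of $(y,w)$
vanishes at some $w$ of length $|y|^2$. This is a strong hypothesis. We do
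not know how to derive it from hardness $2^{\Omega(\ell)}$ or from standard
cryptographic assumptions. The proof uses some cryptographic tools, but it
constructs them from $\mathrm A$.

\subsection{Where the exponent comes from}
Arrange part of the truth table of a hard NP language as an $R$-by-$R$
array of $K$-bit cells. An input selects a row, a bit of that row, and a
large set $S$ of its columns. The selected bit is the input's label. The
input contains an encryption of its label under every cell in $S$, and it
discloses a few cells from each other row. The disclosures are arranged so
that, of any two inputs, one can decrypt the other. This gives a selector.
An input has length about $RK$, while the array has $R^2K$ bits.

To decode every input, one should have to know a cell in every large $S$,
and hence most of the array. We make this effective. Any procedure that
predicts labels can be used to recover whole rows from the other rows
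and a much shorter string. Repeating the recovery compresses the truth table
by a polynomial factor, contrary to $\mathrm A$.

The pattern of disclosures is adapted from Pabbaraju's optimal unambiguous
DNFs~\cite{Pab26}, which sharpen a construction of Balodis, Ben-David,
G\"o\"os, Jain and Kothari~\cite{BBGJK21}. There a pair of terms is forced
to conflict by scanning two buckets until the first hit. Those results are
information-theoretic. Here the cells must be certified from a short public
description, and the recovery must take polynomial time.

\subsection{Why the decoder is run on a satisfiable formula}
Suppose a deterministic algorithm makes $t$ queries of length $n$ to a
P-selective language. Ko's argument, applied to these $t$ strings alone,
answers all of them with $\log_2t+1$ stored members. Access to a correct
decoder is therefore worth only $O(n\log n)$ bits to a polynomial-time
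compressor. We must run the decoder where it has no obligation to be correct.

Each input carries a proof that its encryptions are consistent \emph{or}
that a public formula $\varphi$ is satisfiable. If $\varphi$ is
unsatisfiable, the proofs are sound and short advice exists. The existence
of advice that works on honest inputs can be tested nondeterministically in
time about $2^R$. When $R$ is a little below $|\varphi|^\gamma$, hypothesis
$\mathrm B_\gamma$ forces some satisfiable $\varphi$ to pass the same test.
Its satisfying assignment lets the compressor attach convincing proofs to
inconsistent encryptions, and the decoder's answers then reveal cells.

Using a formula that is hard to refute as a trapdoor for
witness-indistinguishable proofs follows Kuykendall and Zhandry~\cite{KZ20}
and Ilango~\cite{Ila25}, and goes back to the disjunction method of Feige,
Lapidot and Shamir~\cite{FLS99}. Section~\ref{sec:proofs} credits the
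ingredients of the proof system itself.

\paragraph{Open problems.}
The construction loses a factor $n^{o(1)}$, so it does not decide whether the
coefficient $1/4$ of~\cite{BD26b} is correct without an oracle. We also do
not know whether $\mathrm A$ can be weakened to hardness $2^{\Omega(\ell)}$,
or whether a single small $\gamma$ already gives the exponent two.

\section{Comparing two records from one table}\label{sec:records}
Logarithms are binary. Throughout, $N$ is sufficiently large and $R,K,M$
are powers of two with
\begin{equation}\label{eq:standing}
 K\ge M^2,\qquad R\ge M^{10},\qquad RK\le N,\qquad M\ge N^\eta/2
\end{equation}
for a fixed $\eta>0$. Thus every fixed power of $\log N$ is $o(M)$. The
constants in $O(\cdot)$ and the exponents of polynomial running times are
absolute unless stated otherwise.

A \emph{table} is an array of cells $z_{ij}\in\F_2^K$ indexed by
$i,j\in\Z_R$. Write $z_i$ for the concatenation of the cells in row $i$,
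$z_i[p]$ for its $p$th bit, and $W_i$ for its number of ones. We write
$|v|$ for the Hamming weight of a cell.

\begin{lemma}[A scanning sequence]\label{lem:scan}
Put $\tau_0=M^7$ and $T=5RM^2$. Every table has shifts
$d_1,\ldots,d_T\in\Z_R$ with the following properties.
\begin{enumerate}
\item For all $h,i\in\Z_R$ and $\tau_0\le\tau\le T$,
\[
 \Bigl|\sum_{t\le\tau}|z_{h,i+d_t}|-\frac{\tau W_h}{R}\Bigr|
 \le\frac{\tau K}{16M^3}.
\]
\item Let $S\subseteq\Z_R$ have size at least $R/M$. For every $h\in\Z_R$
there is a least $\tau\in[\tau_0,T]$, written $\tau_h(S)$, such that
$h+d_t\in S$ for at least $\tau/(2M)$ indices $t\le\tau$. Moreover
$\sum_h\tau_h(S)\le2RM^7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the shifts independently and uniformly. By Hoeffding's inequality,
each instance of the first property fails with probability at most
$2e^{-M/128}$. For a nontrivial character $\chi$ of $\Z_R$ and $\tau\le T$,
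the same inequality applied to real and imaginary parts gives
$|\tau^{-1}\sum_{t\le\tau}\chi(d_t)|^2\le M/\tau$ except with probability
$4e^{-M/4}$. There are $N^{O(1)}$ events, so some choice avoids them all.

Put $\alpha=|S|/R\ge1/M$. For uniform $h$, the fraction of $t\le\tau$ with
$h+d_t\in S$ has mean $\alpha$. By Parseval's identity its variance is at
most $\alpha M/\tau$. By Chebyshev's inequality it is below $\alpha/2$ with
probability at most $4M^2/\tau$. At $\tau=T$ this is less than $1/R$, so
every $\tau_h(S)$ exists. Summing the tail bounds shows that its mean is at
most $\tau_0+O(M^2\log N)\le2M^7$.
\end{proof}

An NP witness can certify a one in a cell but not a zero. Disclosed cells
will therefore be only approximately correct, and we repair them by syndrome
decoding, as in~\cite{DORS08}. Take the binary BCH code of length $2K-1$
and designed distance $2K/M^2+1$. The \emph{syndrome} of a cell is its
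remainder, as a polynomial, modulo the generator polynomial. It has at most
$(K/M^2)\log(2K)\le K/M$ bits. Fast polynomial division computes it by an
efficiently constructible circuit of size $K(\log K)^{O(1)}$. A cell can be
recovered in polynomial time from its syndrome and any word within Hamming
distance $K/M^2$ of it.

A \emph{position} is a triple $(i,p,S)$ with $i\in\Z_R$, $1\le p\le RK$
and $S\subseteq\Z_R$ of size at least $R/M$. Its \emph{label} is $z_i[p]$.
A \emph{record} consists of a position and three fields.
\begin{enumerate}
\item Claimed values for the first $p-1$ bits of row $i$ and for the
syndromes of all cells in row $i$.
\item A mask $r_j\in\F_2^K$ and a bit $w_j$ for each $j\in S$.
\item A word $v_{h,t}\in\F_2^K$ for each $h\ne i$ and $t\le\tau_h(S)$.
\end{enumerate}
Its length is $O(RKM^7)$. The record is \emph{honest} if the first field is
correct and
\[
 w_j=\langle r_j,z_{ij}\rangle\oplus z_i[p],\qquad v_{h,t}=z_{h,i+d_t}
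\]
throughout. An honest record is determined by its position and its masks.
A record is \emph{sound} if its first two fields satisfy the same
conditions, each $v_{h,t}$ is coordinatewise at most $z_{h,i+d_t}$, and
\begin{equation}\label{eq:census}
 \sum_{t\le\tau}|v_{h,t}|\ge\frac{\tau W_h}{R}-\frac{\tau K}{16M^3}
 \qquad(h\ne i,\ \tau_0\le\tau\le\tau_h(S)).
\end{equation}
Honest records are sound by Lemma~\ref{lem:scan}.

\begin{lemma}[One record opens the other]\label{lem:compare}
Given the shifts and two sound records, a polynomial-time algorithm either
determines one of the two labels or correctly reports that they are equal.
\end{lemma}
\begin{proof}
Let the positions be $(i,p,S)$ and $(h,p',S')$. Suppose $i=h$. If $p=p'$
the labels are equal. Otherwise the record with the larger bit index
discloses the other label in its first field.

Suppose $i\ne h$. By symmetry assume $\tau=\tau_i(S')\le\tau_h(S)$.
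The first record contains $v_{h,1},\ldots,v_{h,\tau}$. Their errors are
one-sided, so \eqref{eq:census} and Lemma~\ref{lem:scan} bound the total
number of wrong bits by $\tau K/(8M^3)$. At most $\tau/(8M)$ of these words
have more than $K/M^2$ errors. At least $\tau/(2M)$ indices $t\le\tau$ have
$j=i+d_t\in S'$. For each such $t$, try to correct $v_{h,t}$ using the
syndrome of $z_{hj}$ in the second record, and use the result to unmask
that record's bit $w_j$. At least three quarters of these attempts give the
second label. Take their majority.
\end{proof}

Now let $A\subseteq\bits^\ell$, with $\ell\le M$, be accepted by a
nondeterministic circuit $V$ of size at most $M$. A \emph{row of $A$} is the
restriction of its truth table to $RK$ consecutive inputs, and is named by
the first of them. A \emph{table of $A$} is a table made of $R$ such rows.

\begin{lemma}[Certifying soundness]\label{lem:formula}
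Given $V$, the names and weights of the rows of a table of $A$, the shifts,
and a record $x$, one can construct in polynomial time a 3-CNF formula
$\psi_x$ that is satisfiable exactly when $x$ is sound. It has at most
$RKM^{10}$ variables and clauses.
\end{lemma}
\begin{proof}
Check \eqref{eq:census} directly, and output a contradiction if it fails.
Otherwise consider a circuit that guesses a candidate for row $i$ and a
$V$-witness for each of its ones, and checks that the candidate has weight
$W_i$. Only the true row passes. The circuit checks the first two fields of
$x$ against this row. It also guesses and checks a $V$-witness for every one
in every $v_{h,t}$. Its size is $O(RKM^8)$. Introduce a variable for each
gate to obtain $\psi_x$.
\end{proof}

\section{Recovering rows from a predictor}\label{sec:recover}
Let $g$ assign a rational number in $[0,1]$, of $O(\log N)$ bits, to every
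record, sound or not. Call $g$ a \emph{predictor} for the table if, at every
position, its mean over the honest records with uniform masks is within
$1/4$ of the label. Nothing is assumed about its other values.

\begin{lemma}[Recovery]\label{lem:recover}
Let $g$ be a predictor and put $f=R/M^8$. There are a set $F$ of $f$ rows
and a string of $O(fRK/M)$ bits from which a fixed polynomial-time algorithm
prints the rows in $F$, given the shifts, the rows outside $F$, and oracle
access to $g$.
\end{lemma}
\begin{proof}
We first plan the recovery of each row as if all other rows were available.
We then choose $F$ so that few of the required cells are missing.

\emph{A schedule for row $i$.}
Initially no bit of the row is marked. At each step let $p$ be the first
unmarked bit and let $S$ consist of the columns that contain an unmarked
bit. Stop when $|S|<R/M$. For $e\in\bits^S$ let $G(e)$ be the mean of $g$,
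over uniform masks, on the records at $(i,p,S)$ that are honest except that
\[
 w_j=\langle r_j,z_{ij}\rangle\oplus e_j\qquad(j\in S).
\]
Put $b=z_i[p]$. If $|G(\mathbf0)-b|\le2/5$, mark bit $p$ and call this a
\emph{bit step}. Otherwise the predictor property forces $b=1$,
$G(\mathbf0)<3/5$ and $G(\mathbf1)\ge3/4$. Change the coordinates of $e$ from
zero to one in increasing order. Some change, say from $e$ to $e'$ in
column $j$, has
\begin{equation}\label{eq:gap}
 G(e')-G(e)\ge\frac1{7R}.
\end{equation}
Mark the whole cell $z_{ij}$ and call this a \emph{cell step}. There are at
most $RK$ bit steps and $R$ cell steps. The list of pairs $(p,j)$ at the cell
steps specifies the schedule in $O(R\log N)$ bits.

\emph{Short sketches of the cells.}
We use the pairwise independent sampling from the proof of the
Goldreich--Levin theorem~\cite{GL89,Gol01}. Put $k=\lceil5\log N\rceil$ and
choose independent uniform matrices $B_j\in\F_2^{K\times k}$ for
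$j\in\Z_R$. For nonzero $u\in\F_2^k$ set $r^u_j=B_ju$. The tuples
$(r^u_j)_j$ are uniform and pairwise independent as $u$ varies. The $k$-bit
sketch $B_j^{\mathsf T}z_{ij}$ determines $\langle r^u_j,z_{ij}\rangle$ for
every $u$. Averaging $g$ over $u$ therefore estimates $G(e)$ without further
knowledge of the unmarked cells.

At a bit step estimate $G(\mathbf0)$. At a cell step estimate $G(e)$ and
$G(e')$, and make one more estimate for each coordinate $a$ of the cell.
For this last estimate take the records used for $G(e)$, flip coordinate $a$
of the mask $r^u_j$, and leave $w_j$ unchanged. With respect to the new mask,
the offset in column $j$ is the $a$th bit of $z_{ij}$. The expectation of
the estimate is thus $G(e)$ if that bit is zero and $G(e')$ if it is one.

Over all rows there are at most $4R^2K$ estimates, and the schedules do not
depend on the matrices. By Chebyshev's inequality, each estimate has error
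above $1/(30R)$ with probability at most $225R^2/(2^k-1)$. Since
$R^4K\le N^4$, we can fix matrices for which no estimate has such an error.
At a bit step, rounding gives $z_i[p]$. At a cell step, compare each of the
$K$ additional estimates with the midpoint of the first two. By
\eqref{eq:gap} and $2/30<1/14$, this gives every bit of $z_{ij}$.
Inductively all marked bits are known, including those needed for the first
field of the next records.

\emph{Choosing the rows.}
Let $S_i$ be the last set used in the schedule for row $i$. The sets
decrease during the schedule, and $\tau_h(S)$ cannot decrease when $S$
shrinks. So the only cells needed from a row $h\ne i$ are $z_{h,i+d_t}$ for
$t\le\tau_h(S_i)$. For a uniformly random set $F$ of $f$ rows,
\[
 \mathbb E\sum_{i,h\in F,\ i\ne h}\tau_h(S_i)
 \le(f/R)^2\cdot R\cdot2RM^7=2fR/M.
\]
Fix $F$ attaining this bound. Store $F$, these cells, and the lengths
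$\tau_h(S_i)$ for $i,h\in F$. For each row in $F$ store its schedule,
sketches and syndromes, and the fewer than $R/M$ cells left when its
schedule stops. Since $K\ge M^2$, this costs $O(RK/M)$ bits per row of $F$.
Finally store the matrices. Their $RKk$ bits are at most $fRK/M$ because
$f\ge M^2$.
\end{proof}

\section{From a decoder to a predictor}\label{sec:transfer}
Records must carry evidence of soundness that does not expose their labels.
The next lemma supplies it and is proved in Section~\ref{sec:proofs}.
A \emph{clause statement} lists at most four commitments, each with a bit,
and asserts that at least one of them has an accepted opening to its bit.

\begin{lemma}[Commitments and proofs]\label{lem:wi}
There is an absolute constant $c_0$ such that the following holds for large
$M$. Let $A,V,\ell$ be as in Section~\ref{sec:records}, and let
$M^{c_0}\le s\le2^M$. Suppose every circuit of size $s^{10}$ disagrees with
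$A$ on at least a $1/M$ fraction of the inputs. Then there is a public string
with which fixed polynomial-time algorithms commit to a bit, open a
commitment, prove a clause statement from one opening, and check openings
and proofs.

Each commitment or proof is computed with the help of a \emph{tape}. Its
distribution is independent of the bit, statement and opening, but need not
be efficiently samplable. All these strings have length at most $M^{c_0}$.
The algorithms have three properties.
\begin{enumerate}
\item Honestly produced openings and proofs are always accepted.
\item No string has accepted openings to both bits. No false clause
statement has an accepted proof.
\item Circuits of size $s$ have advantage at most $1/s$ in distinguishing
a commitment to zero from a commitment to one. The same bound holds for
proofs of a fixed statement made from two different valid openings.
\end{enumerate}
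\end{lemma}

\paragraph{The selector.}
Put $m=RK$ and suppose $mM^c\le N$, where $c\ge c_0+12$ is a sufficiently
large absolute constant. A \emph{key} $\kappa$ for a table of $A$ lists
the parameters, the circuit $V$, the public string, the names and weights of
the rows, the shifts, and a 3-CNF formula $\varphi$ with $m$ clauses on $m$
variables. For a record $x$ consider the formula
\begin{equation}\label{eq:or}
 \bigwedge_{\Gamma\in\varphi}(\neg\lambda\vee\Gamma)
 \ \wedge\ \bigwedge_{\Gamma\in\psi_x}(\lambda\vee\Gamma),
\end{equation}
where $\varphi$ and $\psi_x$ have disjoint variables and $\lambda$ is a new
variable, the \emph{flag}. A \emph{vertex} consists of a record $x$, a
commitment for each variable of \eqref{eq:or}, and a proof of the clause
statement corresponding to each clause. It is \emph{valid} if all its proofs
are accepted. Keys and vertices fit in $N$ bits, and we pad them to that
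length.

Define a polynomial-time algorithm $\Sel(\kappa,y,y')$ as follows. If one of
the vertices $y,y'$ is invalid, return the other. Otherwise apply
Lemma~\ref{lem:compare} to their records. If it finds that one label is one,
return that vertex. If it finds that one label is zero, return the other
vertex. In all remaining cases, including a malformed key, return $y$.
We clock the algorithm so that it runs in polynomial time on all strings.

Call $(\kappa,P)$, with $\kappa\in\bits^N$ and $P\subseteq\bits^N$, a
\emph{legal pair} if $\Sel(\kappa,\cdot,\cdot)$ returns a member of $P$
whenever one of its two arguments is in $P$.

\begin{lemma}[Unsatisfiable keys]\label{lem:legal}
If $\varphi$ is unsatisfiable and $P_\kappa$ is the set of valid vertices
with label one, then $(\kappa,P_\kappa)$ is legal.
\end{lemma}
\begin{proof}
In a valid vertex, give each variable the unique bit to which its commitment
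opens, or zero if there is none. This assignment satisfies \eqref{eq:or}.
Since $\varphi$ is unsatisfiable, the flag is zero and $\psi_x$ is
satisfied. The record is sound by Lemma~\ref{lem:formula}, so
Lemma~\ref{lem:compare} applies.
\end{proof}

\paragraph{Real and simulated vertices.}
Let $\omega$ consist of independent tapes, enough for the largest possible
numbers of variables and clauses in \eqref{eq:or}. For each honest $x$ fix
a satisfying assignment of $\psi_x$. The vertex $\Real(x;\omega)$ commits
to this assignment, to zero for the flag, and to zero for every variable of
$\varphi$. It proves the clauses of the first kind using the flag, and those
of the second kind using a true literal of $\psi_x$. It is valid for every
$\varphi$.

Given a satisfying assignment of $\varphi$, define $\Sim(x;\omega)$ for
every record $x$. It commits to that assignment, to one for the flag, and to
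zero for every variable of $\psi_x$. It proves the clauses of the first kind
using a true literal of $\varphi$, and those of the second kind using the
flag. It is computable in polynomial time from $\kappa$, $x$, $\omega$ and
the assignment.

Let $D(a,\kappa,y)$ be a circuit of size at most $N^C$, where $C\ge1$ is
fixed and the advice $a$ has at most $N^2$ bits. Set $s=N^{C+c}$.

\begin{lemma}[Simulation]\label{lem:sim}
If $\varphi$ is satisfiable and $x$ is honest, then for every $a$ the
acceptance probabilities of $D(a,\kappa,\cdot)$ on $\Real(x;\omega)$ and on
$\Sim(x;\omega)$ differ by at most $1/20$.
\end{lemma}
\begin{proof}
Make the following changes in order, one commitment or proof at a time.
\begin{enumerate}
\item Change the committed variables of $\varphi$ to the satisfying
assignment.
\item Prove the clauses of the first kind using true literals of $\varphi$.
\item Change the committed flag to one.
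\item Prove the clauses of the second kind using the flag.
\item Change the committed variables of $\psi_x$ to zero.
\end{enumerate}
When a commitment is changed, no proof uses its opening. When a proof is
changed, both openings are valid for its statement. For each single change
fix all other tapes by averaging. The whole vertex is then computable from
the changed object by a circuit of size $N^{O(1)}$. Composing with $D$ gives
size at most $s$, so the change costs at most $1/s$ by Lemma~\ref{lem:wi}.
There are at most $N$ changes.
\end{proof}

Say that $D$ is \emph{universal} if for every legal pair $(\kappa,P)$ some
$a$ makes $D(a,\kappa,\cdot)$ the characteristic function of $P$.

\begin{lemma}[A satisfiable key passes]\label{lem:transfer}
Assume $\mathrm B_\gamma$ and $R\le m^\gamma/2$, and let $D$ be universal.
There is a list $\Omega$ of $N^3$ values of $\omega$ with the following
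property. For every table of $A$ there are a key $\kappa$, a satisfying
assignment of its formula, and advice $a$ such that
\[
 g(x)=\frac1{|\Omega|}\sum_{\omega\in\Omega}D\bigl(a,\kappa,\Sim(x;\omega)\bigr)
\]
is a predictor for the table.
\end{lemma}
\begin{proof}
There are at most $2^{N^2+3N}$ choices of advice, key, satisfying assignment
and record. By Hoeffding's inequality and a union bound, some list $\Omega$
estimates the expectation of $D(a,\kappa,\Sim(x;\omega))$ within $1/20$ for
all of them. This list does not depend on the table.

Fix a table and all fields of its key except $\varphi$. Consider the event,
over uniform masks $r$ and random $\omega$, that $D$ outputs the correct
label on the real vertex at a given position. In the same way, choose a list
of $N^3$ pairs $(r,\omega)$ that estimates the probability of this event
within $1/20$ for every $a$, every $\varphi$ and every position.

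Construct a nondeterministic circuit with input $\varphi$. It guesses $a$
and checks that $D$ outputs the correct label on the real vertex for every
position and every listed pair. The honest records, their labels, their
satisfying assignments and the tapes are hardwired. There are at most
$R^2K2^R$ positions, so the size is at most $2^RN^{C+O(1)}$. This is less
than $2^{m^\gamma}$, since $m^\gamma/2\ge R\ge M$.

The circuit accepts every unsatisfiable $\varphi$, by universality and
Lemma~\ref{lem:legal}. By $\mathrm B_\gamma$ it also accepts some satisfiable
$\varphi$. Take this formula and an accepting guess $a$. At every position,
$D$ gives the correct label with probability at least $19/20$ on real
vertices, and hence at least $18/20$ on simulated ones by
Lemma~\ref{lem:sim}. Passing to $\Omega$ loses at most another $1/20$.
\end{proof}

\section{Small circuits from short advice}\label{sec:main}
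\begin{theorem}[No universal decoder]\label{thm:finite}
Assume $\mathrm A$ and $\mathrm B_\gamma$. Fix $0<\epsilon\le\gamma$ and
$C\ge1$. For all sufficiently large $N$, no circuit of size $N^C$ with at
most $N^{1+\gamma-\epsilon}$ advice inputs is universal.
\end{theorem}
\begin{proof}
Suppose $D$ is such a circuit.

\emph{Parameters.}
Put $\eta=\epsilon/(2c+12)$. Let $M$, $m$ and $R$ be the largest powers of
two with
\[
 M\le N^\eta,\qquad m\le N/M^c,\qquad R\le m^\gamma/M^2,
\]
and put $K=m/R$. Then $K\ge M^2$, and
$R\ge N^\gamma/(4M^{c+2})\ge M^{10}$ because $N^\epsilon\ge M^{2c+12}$.
Thus \eqref{eq:standing} holds. For the same reason,
\begin{equation}\label{eq:size}
 R^2K=Rm\ge\frac{N^{1+\gamma}}{8M^{2c+2}}
 \ge\tfrac18M^{10}N^{1+\gamma-\epsilon}.
\end{equation}

Put $s=N^{C+c}$ and $\ell=\lceil11\log s\rceil$. Apply $\mathrm A$ with
$\delta=\eta/(30(C+c))$, and let $A$ be the set of $\ell$-bit members of the
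resulting language. For large $N$ it has a verifier $V$ of size at most $M$,
and its circuit complexity exceeds $2^{(1-\delta)\ell}\ge2^\ell/\sqrt M$.
Since $\ell=o(\sqrt M)$,
\begin{equation}\label{eq:hard}
 \text{$A$ has no circuit of size }O(\ell\,2^\ell/M).
\end{equation}
We have $s^{10}\le2^\ell/M$, and one wrong answer of a circuit can be
corrected with $O(\ell)$ gates. Hence every circuit of size $s^{10}$ errs on
at least a $1/M$ fraction of the inputs. Lemma~\ref{lem:wi} applies. Fix
its public string and the list $\Omega$ of Lemma~\ref{lem:transfer}.

\emph{Compressing a group of rows.}
Divide the truth table of $A$ into disjoint rows, and these into groups of
$RM$ consecutive rows. While a group has at least $R$ rows left, form a table
from the first $R$. Obtain a predictor from Lemma~\ref{lem:transfer} and a
set $F$ from Lemma~\ref{lem:recover}. Store the key, assignment and advice
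that describe the predictor, together with the recovery string, and delete
the rows in $F$. When fewer than $R$ rows remain, store them in full.

There are at most $RM/f=M^9$ rounds. The total length for the group is
\[
 R^2K+M^9\cdot O\bigl(fRK/M+N^{1+\gamma-\epsilon}\bigr)=O(R^2K)
\]
by \eqref{eq:size}. The group itself has $R^2KM$ bits. To recover it, undo
the rounds in reverse order. The rows outside $F$ in a round survived that
round, so they have already been recovered. The procedure takes polynomial
time apart from its evaluations of $D$. With $D$ and $\Omega$ hardwired, it
is a single circuit of size $N^{C+O(1)}\le s$ that works for every group.

\emph{A circuit for $A$.}
On an $\ell$-bit input, look up the description of its group, recover the
group, and select the required bit. The descriptions have $O(2^\ell/M)$ bits
in total, so the resulting circuit has size $O(\ell\,2^\ell/M)$. This
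contradicts \eqref{eq:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
List the pairs consisting of a polynomially clocked randomized machine and a
rational exponent $\theta\in(0,2)$, with each pair occurring infinitely
often. Start with $N_0=1$. Stage $k$ takes the $k$th machine and exponent and
searches all legal pairs $(\kappa,P)$ at length $N=N_k$. It looks for the
first one on which no advice of length at most $(2N)^\theta$ makes the
machine decide whether $y\in P$, with error at most $1/3$, on all inputs
$\kappa y$. If there is one, set
\[
 L\cap\bits^{2N}=\{\kappa'y:\kappa'>\kappa\}\cup\{\kappa y:y\in P\},
\]
where $|\kappa'|=|y|=N$ and keys are ordered lexicographically. Otherwise
leave this length empty. Let $N_{k+1}$ be $N_k$ plus the number of steps used
by the construction so far. All lengths other than the $2N_k$ are empty.
The language $L$ is decidable.

To select between two strings of length at most $n$, simulate the
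construction for $n$ steps. This finds every length $2N_k\le n$, and it
completes the stages for all but possibly the last of them. If either string
has none of these lengths, return the other. If the strings have two
different such lengths, the membership of the shorter is known and determines
a correct choice. At equal lengths return the string with the larger key,
and use $\Sel$ when the keys agree. Thus $L$ is P-selective.

Suppose a machine decides $L$ with advice of length at most $n^\theta$,
where $\theta<1+\gamma$ may be taken rational. At the infinitely many stages
assigned to this machine and exponent, the search must have failed. At those
lengths every legal pair therefore has successful advice. Take the majority
of $O(N^2)$ independent runs. By a union bound, one choice of coins gives the
more likely answer for every advice word and input on which that answer has
probability at least $2/3$. Hardwiring these coins gives a universal circuit
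of size $N^C$, with $C$ depending on the machine. For sufficiently small
fixed $\epsilon>0$ its advice fits in $N^{1+\gamma-\epsilon}$ bits. This
contradicts Theorem~\ref{thm:finite}.
\end{proof}

\section{Commitments and proofs from hardness in NP}\label{sec:proofs}
It remains to prove Lemma~\ref{lem:wi}. Witness-indistinguishable proofs with
inefficient provers were constructed from one-way permutations by Ball,
Dachman-Soled and Kulkarni~\cite{BDK20}, and from one-way functions by Ball
and Dachman-Soled~\cite{BDS23}. We use the idea from~\cite{BDK20} of
deriving many reference strings from one seed by a Nisan--Wigderson design.
Our starting point is a hard NP set, in which only one of the two answers
has a certificate. We compensate by checking a count against its known
expectation, as in~\cite{FF93}. Ghosal et al.~\cite{GIKKLS23} address a
related difficulty for hidden bits obtained from a random oracle.

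\paragraph{Two tools.}
We use the following published results.
\begin{enumerate}
\item \emph{The hard-core lemma}~\cite{Imp95}. Suppose every circuit of size
$s'$ errs on at least an $\alpha$ fraction of the inputs of a function on
$\bits^d$. For each $\xi>0$ there is a distribution $H$, with
$H(y)\le2^{-d}/\alpha$ for all $y$, on which every circuit of size
$c_1\alpha^2\xi^2s'$ is correct with probability at most $1/2+\xi$. Here
$c_1>0$ is absolute.
\item \emph{The hidden-bits proof system}~\cite{FLS99},
\cite[Section~4.10]{Gol01}. For satisfiability of circuits of a given size
there are a polynomially bounded $q$ and a polynomial-time prover and
verifier as follows. From a circuit, a satisfying assignment, a string
$u\in\bits^q$ and random coins, the prover produces a message $\pi$ and a set
$J\subseteq\{1,\ldots,q\}$. The verifier sees the circuit and $(\pi,J,u_J)$,
and always accepts the honest prover. For at least $99\%$ of the strings
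$u$, it accepts no $(\pi,J,u_J)$ for any unsatisfiable circuit. For uniform
$u$, the law of the honest $(\pi,J,u_J)$ does not depend on the satisfying
assignment.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:wi}]
We give one construction and use it twice. It has parameters $q=M^{O(1)}$
and a set $\mathcal G\subseteq\bits^q$ of density at least $0.99$. Put
$t=\lceil3\log s\rceil$, $l=\lceil\log(200qt)\rceil$ and $\mu=2^{-l}$.

\emph{An erasure channel.}
Define $\chi(1,y)=\mathbf1_A(y)$, and let $\chi(0,y)=1$ exactly when
$y<2^\ell-|A|$ as an integer. The function $\chi$ is balanced. Its ones have
certificates, given $V$ and $|A|$, and every circuit of size $s^{10}$ errs on
at least a $1/(2M)$ fraction of its inputs. Apply the hard-core lemma with
$\xi=s^{-3}$. Let $H_b$ be the resulting distribution conditioned on
$\chi=b$, and let $U_b$ be uniform on $\chi^{-1}(b)$.

Constant circuits show that each value of $\chi$ has probability within
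$\xi$ of $1/2$ under $H$. It follows that circuits of size $s^3$ distinguish
$H_0$ from $H_1$ with advantage at most $4\xi$, and that $H_b\le3M\,U_b$
pointwise. With $\beta=1/(3M)$ we can therefore write
\[
 U_b=\beta H_b+(1-\beta)E_b
\]
for distributions $E_0,E_1$. Replace $H_b$ by $H_0$ in this mixture. The
change has advantage at most $4\xi$. The resulting distribution can be
sampled from the output of a channel that erases $b$ with probability $\beta$
and otherwise reveals it.

\emph{Tickets.}
Following O'Donnell~\cite{OD04}, we amplify by recursive majority of three.
Send independent uniform signs through the channel. Let $\rho_d$ be the
second moment of the conditional expectation of their depth-$d$ recursive
majority, given the channel outputs. Then $\rho_0=1-\beta$. The formula
$\operatorname{Maj}(y_1,y_2,y_3)=(y_1+y_2+y_3-y_1y_2y_3)/2$ and independence
give
\[
 \rho_{d+1}=(3\rho_d+\rho_d^3)/4 .
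\]
While $\rho_d\ge1/2$, each level multiplies $1-\rho_d$ by at least $19/16$.
After that, each level multiplies $\rho_d$ by at most $13/16$. Choose
$d=O(\log M)$ with $\rho_d\le M^{-2}$. The laws of the channel outputs given
the two values of the majority have statistical distance at most
$\sqrt{\rho_d}\le1/M$.

A \emph{ticket} consists of $l$ blocks of $3^d$ inputs to $\chi$. It is
\emph{live} if the $\chi$-values in some block have recursive majority one,
and \emph{dead} otherwise. A uniform ticket is dead with probability $\mu$.
Liveness is monotone in the $\chi$-values, so live tickets have certificates
of length $M^{O(1)}$. We always give the honest party the first certificate.

A pair of tickets is \emph{mixed} if exactly one is live. Its \emph{value}
is the index, zero or one, of the live ticket. Let $\mathcal T_b$ be the
uniform distribution on $t$-tuples of mixed pairs whose values have parity
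$b$. We claim that
\begin{equation}\label{eq:T}
 \text{circuits of size $s^3$ distinguish $\mathcal T_0$ from $\mathcal T_1$
 with advantage at most $M^{O(1)}s^{-3}$.}
\end{equation}
Sample either distribution by first choosing all $\chi$-values and then
choosing the inputs independently from $U_0$ and $U_1$. Make the replacement
above, one input at a time, at total cost $M^{O(1)}\xi$. It remains to
compare channel outputs. Their laws for a live and a dead ticket have
distance at most $l/M$. Their laws $\nu_0,\nu_1$ for mixed pairs of the two
values therefore have distance at most $2l/M\le1/2$. The laws for the two
parities differ by $2^{1-t}(\nu_0-\nu_1)^{\otimes t}$, as in the XOR lemma
of~\cite{SV03}. Their distance is at most $2^{-t}\le s^{-3}$, proving
\eqref{eq:T}.

\emph{Sheets.}
A \emph{stream} is a sequence of $\mu^{-2}$ pairs of tickets. Its \emph{stop}
is the index of the first pair containing a dead ticket, or $\mu^{-2}+1$ if
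there is none. It is \emph{clean} if there is such a pair and that pair is
mixed. A uniform stream fails to be clean with probability at most
\[
 (1-\mu)^{2\mu^{-2}}+\mu/(2-\mu)\le2\mu.
\]
A \emph{sheet} consists of $q$ groups of $t$ streams, and has some length
$Q=M^{O(1)}$. It is clean if all its streams are, which has probability at
least $0.99$. A clean sheet has a \emph{hidden string} $u\in\bits^q$, where
$u_a$ is the parity of the values of the stopping pairs in group $a$.

Condition a uniform sheet on being clean, on its stops, and on all tickets
outside the stopping pairs. Then $u$ is uniform. Given $u$, the $q$ groups
of stopping pairs are independent with laws
$\mathcal T_{u_1},\ldots,\mathcal T_{u_q}$.

\emph{Many sheets from one seed.}
Put $\Delta=qt\mu^{-2}$ and choose a prime $p$ between $1000Q\Delta^2$ and
twice that number. A \emph{seed} $\sigma$ has one bit for each point of
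$\{1,\ldots,Q\}\times\F_p$. For each of the $p^2$ affine functions $k$ on
$\F_p$, let $\sigma_k$ be its restriction to the points $(i,k(i))$,
$1\le i\le Q$. Two different restrictions share at most one bit. Given
public strings $Z_k\in\bits^Q$, the seed determines the sheets
$X_k=Z_k\oplus\sigma_k$.

Let $\Lambda$ be the nearest integer to the expected total of the stops in
$p^2$ uniform sheets. We can choose the $Z_k$ so that \emph{every} seed has
two properties:
\begin{enumerate}
\item the total of the stops is within $p^2/20$ of $\Lambda$;
\item at least nine tenths of the sheets are clean and have their hidden
string in $\mathcal G$.
\end{enumerate}
Indeed, for a fixed seed and uniform $Z_k$ the sheets are independent and
uniform. The total for one sheet ranges over an interval of length $\Delta$,
and a sheet qualifies for the second property with probability at least
$0.98$. Hoeffding's inequality bounds the failure probability by
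$4\exp(-p^2/(400\Delta^2))$. This is less than $2^{-Qp}$, the reciprocal of
the number of seeds. The public string contains the $Z_k$, $\Lambda$, $V$,
$|A|$ and the parameters.

\emph{Envelopes.}
An \emph{envelope} gives a seed, a claimed stop for every stream, and
certificates for all tickets before each claimed stop. It also marks each
sheet as used or skipped. It is accepted if the certificates are valid, at
most $p^2/10$ sheets are skipped, and the claimed stops total at least
$\Lambda-p^2/20$. To \emph{open} bit $a$ of a used sheet, one gives, for each
stream in group $a$, a certificate for one ticket of the claimed stopping
pair. The opened value is the parity of the indices of these tickets.

An honest envelope has a uniform seed, claims the true stops, and skips
exactly the sheets that are not clean. It is always accepted, and every
hidden bit of a used sheet can be opened.

In any accepted envelope, each claimed stop is at most the true one. The
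total deficit is at most $p^2/10$, so at most a tenth of the sheets contain
a false claim. At most a tenth are skipped, and at most a tenth fail to be
clean with hidden string in $\mathcal G$. Some used sheet has none of these
defects. On that sheet every accepted opening agrees with the hidden string,
because each stopping pair has only one live ticket. Call such a sheet
\emph{binding}.

\emph{The algorithms.}
For commitments take $q=1$ and $\mathcal G=\bits$. A commitment to $b$ is an
envelope together with the bit $b\oplus u_1$ for each used sheet. An opening
to $b$ opens the hidden bit of every used sheet consistently with $b$. The
checker also requires the envelope to be accepted. A binding sheet prevents
openings to both bits.

Commitments and openings have length $M^{O(1)}$. A clause statement is thus
the satisfiability of a circuit of a fixed size $M^{O(1)}$, after padding.
For proofs take the corresponding $q$ from the hidden-bits system, and let
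$\mathcal G$ consist of the strings on which that system is sound. A proof
is an envelope together with a pair $(\pi,J)$ and openings of $u_J$ for each
used sheet, produced with independent coins. The checker requires the
envelope, the openings and all the hidden-bits proofs to be accepted.
A binding sheet prevents a proof of a false statement.

A tape consists of an honest envelope, the openings of all hidden bits of
its used sheets, and the prover's coins. With it, both constructions take
polynomial time. This proves the first two properties in the lemma.

\emph{Indistinguishability.}
First consider one uniform sheet $X$ together with the part of the commitment
or proof that concerns it. If $X$ is not clean, this part does not depend on
the committed bit or on the opening used by the prover. Otherwise condition
on the stops and on the tickets outside the stopping pairs. This fixes the
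sheet's part of the envelope.

For a commitment, replace the group of stopping pairs by an independent
sample from $\mathcal T_0$. The masked bit is then uniform and independent of
everything else. For a proof, replace each group outside $J$ by an
independent sample from $\mathcal T_0$. The resulting distribution depends
only on the law of $(\pi,J,u_J)$, and hence not on the prover's opening.
In each replacement we can fix $u$, the message and all other groups by
averaging, so \eqref{eq:T} applies. The two alternatives for one sheet,
including $X$ itself, are therefore distinguished with advantage at most
$M^{O(1)}s^{-3}$ by circuits of size $s^3$.

Finally switch the $p^2$ sheets from one alternative to the other, one at a
time. At sheet $k$, fix the seed outside $\sigma_k$. Then $X_k$ is uniform
and determines the whole seed. Every other sheet depends on at most one bit
of $X_k$. Sample its part of the output in advance for both values of that
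bit, and fix these samples by averaging. The whole output is now computed
from $X_k$ and its part by a circuit of size $M^{O(1)}$. The bound for one
sheet applies. Summing over the sheets, a circuit of size $s$ has advantage
at most $M^{O(1)}s^{-3}\le1/s$ when $c_0$ is sufficiently large.
\end{proof}

\section*{AI disclosure}
This paper was developed and written by Claude, an AI system.

\begin{thebibliography}{99}\small
\bibitem{BDS23} M. Ball and D. Dachman-Soled. (Inefficient prover) ZAPs from
hard-to-invert functions. ECCC TR23-205, 2023.
\bibitem{BDK20} M. Ball, D. Dachman-Soled and M. Kulkarni. New techniques
for zero-knowledge: leveraging inefficient provers to reduce assumptions,
interaction, and trust. CRYPTO 2020.
\bibitem{BBGJK21} K. Balodis, S. Ben-David, M. G\"o\"os, S. Jain and
R. Kothari. Unambiguous DNFs and Alon--Saks--Seymour. FOCS 2021.
\bibitem{BD26a} S. Ben Daniel. Linear certificates for membership
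comparability, quadratic barriers for selectors. arXiv:2609.31053, 2026.
\bibitem{BD26b} S. Ben Daniel. Sharp bounds for selector advice and
oblivious equilibrium search. arXiv:2611.24913, 2026.
\bibitem{DORS08} Y. Dodis, R. Ostrovsky, L. Reyzin and A. Smith. Fuzzy
extractors: how to generate strong keys from biometrics and other noisy
data. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{FLS99} U. Feige, D. Lapidot and A. Shamir. Multiple noninteractive
zero knowledge proofs under general assumptions. \emph{SIAM J. Comput.} 29,
1999.
\bibitem{FF93} J. Feigenbaum and L. Fortnow. Random-self-reducibility of
complete sets. \emph{SIAM J. Comput.} 22, 1993.
\bibitem{GIKKLS23} R. Ghosal, Y. Ishai, A. Korb, E. Kushilevitz, P. Lou and
A. Sahai. Hard languages in $\mathrm{NP}\cap\mathrm{coNP}$ and NIZK proofs
from unstructured hardness. STOC 2023.
\bibitem{Gol01} O. Goldreich. \emph{Foundations of Cryptography: Basic
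Tools}. Cambridge University Press, 2001.
\bibitem{GL89} O. Goldreich and L. Levin. A hard-core predicate for all
one-way functions. STOC 1989.
\bibitem{HHN04} L. Hemaspaandra, H. Hempel and A. Nickelsen. Algebraic
properties for selector functions. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{HT96} L. Hemaspaandra and L. Torenvliet. Optimal advice.
\emph{Theoret. Comput. Sci.} 154, 1996.
\bibitem{Ila25} R. Ilango. G\"odel in cryptography: effectively
zero-knowledge proofs for NP with no interaction, no setup, and perfect
soundness. ECCC TR25-095, 2025.
\bibitem{Imp95} R. Impagliazzo. Hard-core distributions for somewhat hard
problems. FOCS 1995.
\bibitem{Ko83} K. Ko. On self-reducibility and weak P-selectivity.
\emph{J. Comput. System Sci.} 26, 1983.
\bibitem{KZ20} B. Kuykendall and M. Zhandry. Towards non-interactive witness
hiding. TCC 2020.
\bibitem{OD04} R. O'Donnell. Hardness amplification within NP.
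\emph{J. Comput. System Sci.} 69, 2004.
\bibitem{Pab26} C. Pabbaraju. Optimal unambiguous DNFs and
Alon--Saks--Seymour. arXiv:2608.02533, 2026.
\bibitem{SV03} A. Sahai and S. Vadhan. A complete problem for statistical
zero knowledge. \emph{J. ACM} 50, 2003.
\bibitem{Sel79} A. Selman. P-selective sets, tally languages, and the
behavior of polynomial time reducibilities on NP. \emph{Math. Systems
Theory} 13, 1979.
\bibitem{SS26} C. Strassle and B. Subercaseaux. Simulating nondeterministic
Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.
\bibitem{Tha03} M. Thakur. On optimal advice for P-selective sets. Technical
report, University of Rochester, 2003.
\end{thebibliography}
\end{document}
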